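\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\xb}{\bar{x}}
\newcommand{\yb}{\bar{y}}
\newcommand{\ab}{\bar{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfa}{\mathsf{a}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title[Gradient H\"older regularity]{The sharp range for gradient H\"older regularity of the fractional $(p,q)$-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

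\begin{abstract}
We consider locally bounded solutions of the nonlocal double phase equation
$$
(-\Delta_p)^s u(x)+{\rm PV}\int_{\Rn}|u(x)-u(x+z)|^{q-2}(u(x)-u(x+z))\frac{\xi(x,z)}{|z|^{n+tq}}\,dz=f\quad\text{in } B_2,
$$
where $1<p\le q$, $s,t\in(0,1)$, $0\le\xi\in C^{0,\alpha}$ and $f\in C^{0,\beta}$. We prove that $u$ is locally $C^{1,\gamma}$ if
$$
tq\le sp+\alpha\ \ (\text{strictly, when } p=q)\qquad\text{and}\qquad sp+\alpha\wedge\beta>p-1 .
$$
This holds for viscosity solutions in non-divergence form and for weak solutions in divergence form. It is the nonlocal counterpart of the Colombo--Mingione theorem on bounded double phase minimizers. Counterexamples show that both conditions are necessary when $n\ge2$, provided $sp\le n$ in the divergence case. The earlier H\"older estimate for the gradient in the two-phase case required $2\le p<q$ and a Lipschitz coefficient independent of $x$.
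\end{abstract}

\maketitle

\section{Introduction}

This article is about the nonlocal double phase operator
$$
\sL u(x)=(-\Delta_p)^su(x)+{\rm PV}\int_{\Rn}|u(x)-u(x+z)|^{q-2}(u(x)-u(x+z))\frac{\xi(x,z)}{|z|^{n+tq}}\,dz,
$$
where
$$
(-\Delta_p)^su(x)={\rm PV}\int_{\Rn}|u(x)-u(x+z)|^{p-2}(u(x)-u(x+z))\frac{dz}{|z|^{n+sp}} .
$$
Both the growth and the order of $\sL$ may change on the zero set of $\xi$. We determine the exponents for which solutions of
\begin{equation}\label{eq}
\sL u=f\quad\text{in } B_2
\end{equation}
have H\"older continuous gradients. Our standing assumptions are $1<p\le q<\infty$, $s,t\in(0,1)$, $\alpha,\beta\in(0,1]$ and
\begin{equation}\label{data}
0\le\xi\le M,\qquad |\xi(x,z)-\xi(x',z')|\le M(|x-x'|^\alpha+|z-z'|^\alpha),\qquad \|f\|_{C^{0,\beta}(B_2)}\le M .
\end{equation}
The equation has been studied in two forms, and we treat both.
\begin{itemize}
\item[(N)] \emph{Non-divergence form.} Here $\xi(x,z)=\xi(x,-z)$, and $u$ is a viscosity solution.
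\item[(D)] \emph{Divergence form.} Here $\sfa(x,y):=\xi(x,y-x)$ is symmetric, and $u$ is a weak solution. For $f=0$ this includes the minimizers of
\begin{equation}\label{energy}
\iint\left(\frac{|u(x)-u(y)|^p}{p|x-y|^{n+sp}}+\sfa(x,y)\frac{|u(x)-u(y)|^q}{q|x-y|^{n+tq}}\right)dx\,dy .
\end{equation}
\end{itemize}
See Definition~\ref{Dsol} for details. In either case a solution is required to satisfy
$$
A:=\|u\|_{L^\infty(B_2)}+\int_{\Rn}\frac{|u(z)|^{p-1}}{(1+|z|)^{n+sp}}\,dz+\int_{\Rn}\frac{|u(z)|^{q-1}}{(1+|z|)^{n+tq}}\,dz<\infty .
$$
We call $n,p,q,s,t,\alpha,\beta,M,A$ the \emph{data}. The main result is as follows.

\begin{thm}\label{T1}
Let $u$ solve \eqref{eq} in the form {\rm(N)} or {\rm(D)}, and suppose that
\begin{equation}\label{gap}
tq\le sp+\alpha,\quad\text{with strict inequality if } p=q .
\end{equation}
\begin{itemize}
\item[(i)] If
\begin{equation}\label{sch}
sp+\alpha\wedge\beta>p-1,
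\end{equation}
then $u\in C^{1,\gamma}(\bar B_1)$ for some $\gamma=\gamma(n,p,q,s,t,\alpha,\beta)>0$.
\item[(ii)] If \eqref{sch} fails, then $u\in C^{0,\gamma}(\bar B_1)$ for all $\gamma\in(0,1)$ such that $\gamma(p-1)<sp+\alpha\wedge\beta$ and $\gamma(p-2)<sp$.
\end{itemize}
The corresponding norms are bounded in terms of the data. If $u\in C^{0,\kappa}(\bar B_2)$ for some $\kappa\in(0,1]$, then \eqref{gap} can be replaced by $tq<sp+\alpha+\kappa(q-p)$; the bounds then depend also on $\kappa$ and $\|u\|_{C^{0,\kappa}(\bar B_2)}$.
\end{thm}

\begin{rem}
Setting formally $s=t=1$, one finds the conditions $q\le p+\alpha$ of \cite{CM2} and $q<p+\frac{\alpha}{1-\kappa}$ of \cite{BCM}. The proof does not give constants that are uniform as $s,t\nearrow1$, and the exponent in {\rm(i)} is not explicit.
\end{rem}

Neither of the two conditions can be relaxed.

\begin{thm}\label{T2}
Consider either of the forms {\rm(N)} and {\rm(D)}.
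\begin{itemize}
\item[(i)] Let $n\ge2$, and in case {\rm(D)} let $sp\le n$. If \eqref{gap} fails, then for some $\xi$ as in \eqref{data} the equation $\sL u=0$ has a solution in $B_2$ which is not Lipschitz near the origin.
\item[(ii)] If \eqref{sch} fails, then for some $\xi,f$ as in \eqref{data} equation \eqref{eq} has a solution which is not $C^{1,\gamma}$ near the origin for any $\gamma>0$.
\end{itemize}
\end{thm}

The local double phase functional $\int(|\nabla u|^p+\xi(x)|\nabla u|^q)\,dx$ goes back to Zhikov \cite{Zhi}. Colombo and Mingione \cite{CM1,CM2} proved that its minimizers are $C^{1,\gamma}$ under bounds on $q$ which are sharp by \cite{ELM}; see also \cite{BCM}. De Filippis and Palatucci \cite{DFP} introduced the nonlocal equation, proved H\"older continuity of viscosity solutions, and asked about higher regularity. H\"older continuity of bounded weak solutions was obtained by Fang and Zhang \cite{FZ1} for $tq\le sp$, and by Byun, Ok and Song \cite{BOS} for $s\le t$ and $tq\le sp+\alpha$. Nonlocal examples of the Lavrentiev gap can be found in \cite{Bal}.

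For a single phase, Biswas and Topp \cite{BT} proved Lipschitz regularity when $sp>p-1$. Giovagnoli, Jesus and Silvestre \cite{GJS} then showed that fractional $p$-harmonic functions are $C^{1,\gamma}$ when $p\ge2$ and $sp>p-2$. Zhang \cite{Zha} treated globally bounded solutions for $1<p<2$ and $sp>p-1$. Giovagnoli and Jesus \cite{GJ} added right-hand sides for $p\ge2$, with the optimal condition $sp+\beta>p-1$ for $C^{0,\beta}$ data. None of these results is used below.

Our starting point is the work of Biswas and Sen \cite{BS}. In the form (N), and for $tq\le sp$, they proved Lipschitz regularity under \eqref{sch}, as well as the H\"older exponents in Theorem~\ref{T1}(ii). In that range the second phase is never of higher order than the first. The result closest to ours is due to Fang and Zhang \cite{FZ2}. They work with $f=0$, $s\le t$ and coefficients independent of $x$, for which (N) and (D) agree. Besides H\"older and Lipschitz estimates, they prove an a priori $C^{1,\gamma}$ estimate for $C^1$ solutions when $\xi$ is Lipschitz and
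$$
2\le p<q,\qquad sp\ge p-1,\qquad tq>q-1,\qquad tq\le sp+\min\{1,q-p\}.
$$
Theorem~\ref{T1} removes these restrictions. In particular, the phase may change from point to point, as it does in the local theory.

The proof is based on the Ishii--Lions method \cite{IL,BCI}, and has three main ingredients. The first is Lemma~\ref{Ltouch}. In the form (D) the principal value $\sL\phi$ may diverge even for affine $\phi$, so there is no viscosity formulation in general. We show that weak solutions nevertheless satisfy a viscosity inequality at a point near the point of contact. The second is a lower bound, linear in $2\omega(h)-\omega(2h)$, for the gain produced by a modulus $\omega$; related expressions occur in \cite{KNV,LW}. The third is a deformation of the integration variable, in the spirit of Caffarelli's variable radius sup-convolutions \cite{Caf}, which makes the localization error linear as well, even for $p<2$. The last two ingredients show that either the Lipschitz constant decreases in a smaller ball or the solution is nearly affine. Such an alternative is classical for the $p$-Laplacian. In the fractional setting it was obtained in \cite{GJS} by De Giorgi's method, and we take from there the idea of applying the Ishii--Lions method to $u$ minus an affine function. The rigidity of solutions which attain their Lipschitz constant also plays a role in \cite{Zha}.

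Section~\ref{S2} contains the definitions and the basic inequality at contact points. H\"older and Lipschitz estimates are proved in Section~\ref{S3}, and the gradient estimate in Section~\ref{S4}. Section~\ref{S5} gives the counterexamples and concludes the proofs of Theorems~\ref{T1} and~\ref{T2}. The letters $c,C$ denote positive constants that may change at each occurrence.

\section{General strategy for the proof}\label{S2}

Put $(p_1,s_1)=(p,s)$, $(p_2,s_2)=(q,t)$ and
\begin{gather*}
J_i(X)=|X|^{p_i-2}X,\qquad k_i(z)=|z|^{-n-s_ip_i},\qquad d_i=p_i-1-s_ip_i>-1,\\
\sigma=\min\{1,p-1\},\qquad N_0=2+\tfrac{p}{p-1},\qquad D_zu(x)=u(x+z)-u(x).
\end{gather*}
We write $\cA(x,z,X)=J_1(X)k_1(z)+\xi(x,z)J_2(X)k_2(z)$ and
$$
\sL_\delta u(x)=-\int_{|z|>\delta}\cA(x,z,D_zu(x))\,dz .
$$

\begin{defi}\label{Dsol}
Let $A<\infty$.
\begin{itemize}
\item[(N)] A function $u$, continuous in $B_2$, is a viscosity subsolution of \eqref{eq} if the following holds. Let $\phi\in C^2(\bar B_r(x))$ touch $u$ from above at $x$ in $B_r(x)\subset B_2$, where either $\nabla\phi(x)\ne0$ or $\phi=c_1+c_2|\cdot-x|^{N_0}$ with $c_2>0$. Then $\sL\phi_r(x)\le f(x)$, where $\phi_r$ equals $\phi$ in $B_r(x)$ and $u$ elsewhere. We call $u$ a solution if, in addition, $-u$ is a subsolution for the right-hand side $-f$.
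\item[(D)] A function $u$ is a weak solution of \eqref{eq} if its energy \eqref{energy} on $B_r\times B_r$ is finite for all $r<2$, and
$$
\frac12\iint\cA(x,y-x,u(x)-u(y))\,(w(x)-w(y))\,dx\,dy=\int fw\,dx
$$
for every bounded $w$ of finite energy with compact support in $B_2$.
\end{itemize}
\end{defi}

Viscosity solutions in the sense of \cite{KKL,BS} satisfy (N), and the examples of Section~\ref{S5} are solutions in that sense too. In case (D) we use the representative $u(x)=\limsup_{r\to0}|B_r|^{-1}\int_{B_r(x)}u$ in $B_2$. Suprema and infima over open subsets of $B_2$ then agree with the essential ones.

Recall the standard inequalities
\begin{equation}\label{J0}
c(|X|+|Y|)^{p_i-2}\le\frac{J_i(Y)-J_i(X)}{Y-X}\le C(|X|+|Y|)^{p_i-2}\qquad(X\ne Y).
\end{equation}
They imply
\begin{gather}
|J_i(Y)-J_i(X)|\le C|Y-X|^\sigma(|X|+|Y|)^{p_i-1-\sigma},\label{J1}\\
J_i(Y)-J_i(X)\ge c\lambda^qm^{p_i-1}\quad\text{if } |X|+|Y|\le m \text{ and } Y-X\ge\lambda m>0 .\label{J2}
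\end{gather}
Since $|\vartheta_1|^{p_i-2}$ is integrable on $\Sn$, they also give, for $P\ne0$ and $0\le\lambda\le K|P|$,
\begin{equation}\label{J3}
\int_{\Sn}\sup_{|b|\le\lambda}|J_i(P\cdot\vartheta+b)-J_i(P\cdot\vartheta)|\,d\vartheta\le C_K|P|^{p_i-2}\lambda .
\end{equation}

For $m,r>0$ let
$$
G(x;m,r)=m^{p-1}r^{-sp}+\xi(x,0)m^{q-1}r^{-tq},\qquad E(m,r)=m^{q-p}r^{\alpha+sp-tq}.
$$
For a function that oscillates by $m$ at scale $r$, $G$ is the natural size of $\sL$, and $E$ is the relative error made by freezing $\xi$. The next lemma is the only place in the proof of Theorem~\ref{T1} where (N) and (D) are distinguished.

\begin{lem}\label{Ltouch}
There are $c_*\in(0,1)$ and $C$, depending on the data, with the following property. Let $B_{2\delta}(x_0)\Subset B_2$, $0<\rho\le\delta/2$ and $0<g\le m$. Let $\phi$ and $\lambda$ be given by one of
\begin{itemize}
\item[(a)] $\phi(x_0+z)=c_0+m|z/\delta|^{N_0}$ and $\lambda=1$;
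\item[(b)] $\phi(x_0+z)=c_0+P\cdot z+\lambda m|z/\delta|^2$, where $m=|P|\delta$ and $0<\lambda\le\frac18$.
\end{itemize}
Suppose that a solution $u$ satisfies
$$
\sup_{B_\rho(x_0)}(u-\phi)=0,\qquad u\le\phi-g\ \text{ in } B_{2\delta}(x_0)\setminus B_\rho(x_0),
$$
and that $E(m,\delta)\le c_*(g/m)^{q+1}$. Then there is $x'\in B_\rho(x_0)$ such that
$$
u(x')\ge\phi(x')-g\qquad\text{and}\qquad \sL_\delta u(x')\le f(x')+C\lambda G(x_0;m,\delta).
$$
\end{lem}

\begin{proof}
For $x\in B_\rho(x_0)$ and $0<r<\delta$ we have
\begin{equation}\label{sym}
\int_{\Sn}\big|J_i(D_{r\vartheta}\phi(x))+J_i(D_{-r\vartheta}\phi(x))\big|\,d\vartheta\le C\lambda m^{p_i-1}(r/\delta)^{p_i}.
\end{equation}
In case (b) this follows from \eqref{J3}, because $|\nabla\phi-P|\le|P|/2$. In case (a), scale to $m=\delta=1$. If $r\le|x-x_0|$, then \eqref{J3} bounds the integral by $Cr^{p_i}|x-x_0|^{(N_0-1)(p_i-1)-1}$. Otherwise it is at most $Cr^{N_0(p_i-1)}$. Both quantities are at most $Cr^{p_i}$, which proves \eqref{sym}.

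Let $b(z)$ be even, with $0\le b\le\xi(x_0,0)+2M\delta^\alpha$ in $B_\delta$. By \eqref{sym} and $E(m,\delta)\le1$,
\begin{equation}\label{inner}
\left|\int_{\eps<|z|<\delta}\big(J_1(D_z\phi(x))k_1+b\,J_2(D_z\phi(x))k_2\big)dz\right|\le C\lambda G(x_0;m,\delta)=:\Gamma
\end{equation}
for all $\eps\in(0,\delta)$. In case (N), take for $x'$ a maximum point of $u-\phi$, test in $B_\delta(x')$, and use \eqref{inner} with $b=\xi(x',\cdot)$.

In case (D), suppose that $\sL_\delta u>f+\Gamma$ on $B_\rho(x_0)\cap\{u\ge\phi-g\}$. For $0<l\le g$ let $w=(u-\phi+l)_+$ in $B_{2\delta}(x_0)$ and $w=0$ elsewhere. This is an admissible test function, and $S_l:=\{w>0\}\subset B_\rho(x_0)$ has positive measure. Write $[u]=u(x)-u(y)$, and let $\sfa_0$ be the infimum of $\sfa$ on $B_{2\delta}(x_0)\times B_{2\delta}(x_0)$. All double integrals below are taken over $|x-y|<\delta$. By the equation and \eqref{inner} with $b=\sfa_0$,
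\begin{align*}
\frac12\iint\big(J_1([u])k_1+\sfa J_2([u])k_2\big)[w]&=\int w\,(f-\sL_\delta u)\le-\Gamma\int w\\
&\le\frac12\iint\big(J_1([\phi])k_1+\sfa_0J_2([\phi])k_2\big)[w].
\end{align*}
Wherever $[w]\ne0$, it has the sign of $[u]-[\phi]$ and $|[w]|\le|[u]-[\phi]|$. In particular $(J_i([u])-J_i([\phi]))[w]\ge0$, and therefore
$$
\iint\big(J_1([u])-J_1([\phi])\big)[w]\,k_1\le-\iint(\sfa-\sfa_0)J_2([u])[w]\,k_2 .
$$
If $[u][w]<0$, then $|[u]|$ and $|[w]|$ are both at most $|[\phi]|\le Cm|x-y|/\delta$, and $x$ or $y$ lies in $S_l$. So the right-hand side is at most
$$
Cm^q\delta^{\alpha-tq}|S_l|=CE(m,\delta)\,m^p\delta^{-sp}|S_l| .
$$
On the left we keep only $x\in S_{l'}$ and $y\notin S_l$, where $0<l'<l$. For such pairs $[u]-[\phi]\ge[w]\ge l-l'$. The ball centred at $x$ with measure $2|S_l|$ lies in $B_\delta(x)$, and hence $\int_{B_\delta(x)\setminus S_l}k_1(x-y)\,dy\ge c|S_l|^{-sp/n}$. Using \eqref{J2}, we arrive at
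$$
\frac{|S_{l'}|}{\delta^n}\le CE(m,\delta)\Big(\frac{m}{l-l'}\Big)^{q+1}\Big(\frac{|S_l|}{\delta^n}\Big)^{1+sp/n}.
$$
With $l_j=\frac g2(1+2^{-j})$ and $Y_j=\delta^{-n}|S_{l_j}|$, this gives $Y_{j+1}\le Cc_*2^{j(q+1)}Y_j^{1+sp/n}$ and $Y_0\le|B_1|$. For small $c_*$ the usual De Giorgi iteration yields $Y_j\to0$. This contradicts $|S_{g/2}|>0$.
\end{proof}

\subsection{General strategy}
Fix $0<\kappa_0\le\bar\kappa\le1$ such that
\begin{equation}\label{thetas}
\theta_0:=\alpha+sp-tq+\kappa_0(q-p)>0,\qquad \theta_1:=\min\{\alpha,\beta,\bar\kappa\sigma\}+sp-\bar\kappa(p-1)>0 .
\end{equation}
Let $\tau'=\min\{1,\frac{\theta_0}{4(q+1)}\}$. Choose any $\tau>0$ with $4q\tau\le\min\{\theta_1,\tau'\kappa_0\sigma\}$, and set
$$
\theta=\tau\min\{1+d_1,1+d_2\},\qquad \nu=\frac{\theta}{2q+2}.
$$
Then
\begin{equation}\label{par}
\nu<\theta\le q\tau\le\tfrac14\min\{\theta_0,\theta_1,\sigma\}.
\end{equation}
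For $b\ge-q$ and $0<h\le1$ we will often use
\begin{equation}\label{int}
\int_{h^{1+\tau}}^1r^b\,\frac{dr}{r}\le2|\log h|\,h^{-q\tau}(h^b+1)\le Ch^{-2q\tau}(h^b+1).
\end{equation}
Given points $\xb\ne\yb$, we always write $\ab=\xb-\yb$ and $h=|\ab|$.

\begin{lem}[Inequality at contact points]\label{Lmain}
Let $\kappa\in[\kappa_0,\bar\kappa]$, $1\le\varrho_1<\varrho_2<2$, $\tilde\varrho=\frac14(\varrho_2-\varrho_1)$ and $K\ge1$. Let $u\in C^{0,\kappa}(\bar B_{\varrho_2})$ be a solution. Suppose that $\xb,\yb\in B_{\varrho_2-2\tilde\varrho}$ and that, for $|z|\le h/2$,
\begin{equation}\label{contact}
D_zu(\xb)\le P_x\cdot z+K|P_x|\frac{|z|^2}{h},\qquad D_zu(\yb)\ge P_y\cdot z-K|P_y|\frac{|z|^2}{h},
\end{equation}
where $0<|P_x|,|P_y|\le Kh^{\kappa-1}$. Define $\xi_0=\xi(\yb,0)$, $G_h=G(\yb;h^\kappa,h)$ and
$$
I_i=\int_{h^{1+\tau}<|z|<\tilde\varrho}\big(J_i(D_zu(\yb))-J_i(D_zu(\xb))\big)k_i(z)\,dz .
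$$
If $h\le h_*$, then
\begin{equation}\label{main}
I_1+\xi_0I_2\le Ch^\theta G_h .
\end{equation}
Here $C$ and $h_*>0$ depend on the data, $\kappa_0,\bar\kappa,\tau,\tilde\varrho,K$ and $\|u\|_{C^{0,\kappa}(\bar B_{\varrho_2})}$.
\end{lem}

\begin{proof}
Since $\kappa_0\le\kappa\le\bar\kappa$ and $\sigma\le p-1$, \eqref{thetas} and \eqref{par} give
\begin{equation}\label{sub}
h^{\alpha+\kappa(q-1)-tq}+h^\alpha+h^\beta+h^{\kappa\sigma}\le4h^{4q\tau}G_h .
\end{equation}
Apply Lemma~\ref{Ltouch}(b) at $\xb$ with
$$
\delta=h^{1+\tau},\qquad\rho=h^{\tau'}\delta,\qquad\phi(\xb+z)=u(\xb)+P_x\cdot z+2K|P_x|\frac{|z|^2}{h},\qquad g=K|P_x|\frac{\rho^2}{h}.
$$
Here $\lambda=2Kh^\tau$, $m=|P_x|\delta\le K\delta^\kappa$ and $g/m=Kh^{\tau+2\tau'}$. We have $E(m,\delta)\le Ch^{\theta_0}$ and $(q+1)(\tau+2\tau')\le\frac34\theta_0$, so the hypotheses hold for small $h$. Moreover $m\le Kh^{\kappa+\tau}$, whence
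$$
\lambda m^{p_i-1}\delta^{-s_ip_i}\le Ch^{\tau(1+d_i)}h^{\kappa(p_i-1)-s_ip_i}.
$$
As $\xi(\xb,0)\le\xi_0+Mh^\alpha$, \eqref{sub} gives $\lambda G(\xb;m,\delta)\le Ch^\theta G_h$. We argue in the same way for $-u$ at $\yb$, and obtain $x'\in B_\rho(\xb)$ and $y'\in B_\rho(\yb)$ with
\begin{equation}\label{diff}
\int_{|z|>\delta}\big(\cA(y',z,D_zu(y'))-\cA(x',z,D_zu(x'))\big)dz\le Ch^\beta+Ch^\theta G_h\le Ch^\theta G_h .
\end{equation}

The region $|z|>\tilde\varrho$ contributes $O(h^\alpha+h^{\kappa\sigma})$, as in \cite[Lemma~3.4]{BS}. Indeed, substitute $w=x'+z$ in one term and $w=y'+z$ in the other. The two domains differ by a subset of $B_2$ of measure $O(h)$, on which the integrands are bounded. On the common domain the kernels of the $i$-th phase differ by $O(h^\alpha)(1+|w|)^{-n-s_ip_i}$. By \eqref{J1}, the values of $J_i$ differ by $O(h^{\kappa\sigma})(1+|u(w)|)^{p_i-1}$.

In the region $\delta<|z|<\tilde\varrho$ we first replace $\xi(x',z)$ by $\xi(y',z)$, then $\xi(y',z)$ by $\xi_0$, and finally $(x',y')$ by $(\xb,\yb)$. The result is $I_1+\xi_0I_2$. By \eqref{J1}, the three errors are bounded by constant multiples of
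$$
h^\alpha\int_\delta^1r^{\kappa(q-1)-tq}\frac{dr}{r},\qquad
h^{\kappa\sigma}\int_\delta^1r^{\alpha+\kappa(q-1-\sigma)-tq}\frac{dr}{r},\qquad
\rho^{\kappa\sigma}\int_\delta^1r^{-\kappa\sigma}G(\yb;r^\kappa,r)\frac{dr}{r}.
$$
We have $\rho^{\kappa\sigma}\le h^{\kappa\sigma+4q\tau}$. By \eqref{int} and \eqref{sub}, each error is therefore at most $Ch^{2q\tau}G_h$. Now \eqref{main} follows from \eqref{diff}.
\end{proof}

We will contradict \eqref{main} at a positive interior maximum $(\xb,\yb)$ of a doubling function
$$
\Phi(x,y)=u(x)-u(y)-\varphi(y,x-y),\qquad\varphi=\varphi(y,a).
$$
At such a point $u$ is touched from above at $\xb$, and from below at $\yb$, by functions with gradients
\begin{equation}\label{grads}
P_x=\nabla_a\varphi(\yb,\ab),\qquad P_y=\nabla_a\varphi(\yb,\ab)-\nabla_y\varphi(\yb,\ab).
\end{equation}
The integrand of $I_i$ has the sign of
$$
W(z):=D_zu(\yb)-D_zu(\xb)=u(\xb)-u(\yb)-D_{\ab}u(\yb+z).
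$$
Observe that $W(z)+W(z+\ab)=2(u(\xb)-u(\yb))-D_{2\ab}u(\yb+z)$. Since the maximum is positive, it follows that
\begin{align}
W(z)&\ge\varphi(\yb,\ab)-\varphi(\yb+z,\ab),\label{W1}\\
W(z)+W(z+\ab)&\ge2\varphi(\yb,\ab)-\varphi(\yb+z,2\ab),\label{W2}
\end{align}
as long as the points involved lie in the domain of $\Phi$. Inequality \eqref{W1} controls the negative part of the integrand, and \eqref{W2} gives a positive contribution from $|z|\approx h$. We will use the increasing modulus
\begin{equation}\label{omega}
\omega(r)=\frac{r}{1+r^\nu},\qquad\text{for which}\qquad \frac{\omega(2r)}{\omega(r)}\le2-cr^\nu\quad(0<r\le1),
\end{equation}
and a fixed integer $N\ge1/\nu$.

\section{Proof of the H\"older and Lipschitz estimates}\label{S3}

We begin with a small H\"older exponent, following the scheme of \cite{Sil,Lin,DFP}.

\begin{lem}\label{Lhol}
Assume \eqref{gap}. There are $\kappa\in(0,1)$ and $C$, depending on the data, such that every solution satisfies $\|u\|_{C^{0,\kappa}(\bar B_{7/4})}\le C$.
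\end{lem}

\begin{proof}
Fix $x_0\in\bar B_{7/4}$, and let $\kappa$ and $r_0\le\frac18$ be small. Put $\eta=1-16^{-\kappa}$, and for $j\in\mathbb Z$ put $r_j=16^{-j}r_0$ and $m_j=16^{-j\kappa}(2A+1)$. We claim that the oscillation of $u$ on $B_{r_j}(x_0)\cap B_2$ is at most $m_j$. This is clear for $j\le0$. Suppose that it holds up to some $j\ge0$ and fails for $j+1$.

Write $r=r_j$, $m=m_j$ and $G=G(x_0;m,r)$, and let $u^+$ and $u^-$ be the supremum and infimum of $u$ on $B_r(x_0)$. Replacing $u$ by $-u$ if necessary, we may assume that $u\le\frac12(u^++u^-)$ on at least half of $B_r(x_0)\setminus B_{r/2}(x_0)$. We have
$$
u^+-u^->(1-\eta)m,\qquad\sup_{B_{r/16}(x_0)}u>u^+-\eta m .
$$
Let $\phi=c_0+\eta m|16(x-x_0)/r|^{N_0}$, with $c_0$ chosen so that $\sup_{B_{r/8}(x_0)}(u-\phi)=0$. Then $c_0\ge u^+-2\eta m$. We apply Lemma~\ref{Ltouch}(a) with $\delta=r/4$, $\rho=r/8$, $g=\eta m$ and $4^{N_0}\eta m$ in place of $m$. Its smallness condition holds for small $\kappa$ and $r_0$, because by \eqref{gap} the two exponents in $E$ are nonnegative and not both zero. We get $x'\in B_{r/8}(x_0)$ with
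$$
u(x')\ge u^+-3\eta m,\qquad\sL_{r/4}u(x')\le M+C\eta^{p-1}G .
$$

Next we bound $\sL_{r/4}u(x')$ from below. On half of the above annulus $u(x')-u\ge m/4$. Since $E(m,r)\le C$, these points contribute at least
$$
cm^{p-1}r^{-sp}+c(\xi(x_0,0)-Cr^\alpha)_+m^{q-1}r^{-tq}\ge cG .
$$
If $|z|>r/4$ and $x'+z\in B_2$, the induction hypothesis gives $u(x'+z)\le u^-+m(32|z|/r)^\kappa$, so that
$$
D_zu(x')\le m\big((32|z|/r)^\kappa-1+4\eta\big).
$$
For such $z$ we have $\xi(x',z)\le\xi(x_0,0)+2M|z|^\alpha$, and \eqref{gap} gives $|z|^\alpha|D_zu|^{q-1}k_2\le C|D_zu|^{p-1}k_1$. By scaling and dominated convergence, the negative contribution of these $z$ is at most $o(1)G$, where $o(1)\to0$ as $\kappa\to0$, uniformly in $j$ and $r_0$. The points outside $B_2$ contribute $O(1)$. Hence $cG\le C+o(1)G$. On the other hand $G\ge r_0^{-sp}$ when $\kappa(p-1)\le sp$. This is a contradiction for small $\kappa$ and $r_0$.
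\end{proof}

To improve the exponent we use the localization and bootstrapping of \cite{BT,BS}.

\begin{thm}\label{Tlip}
Let $\kappa_0\le\bar\kappa$ satisfy \eqref{thetas}, and let $u\in C^{0,\kappa_0}(\bar B_{7/4})$ be a solution. Then $\|u\|_{C^{0,\bar\kappa}(\bar B_{3/2})}$ is bounded in terms of the data, $\kappa_0,\bar\kappa$ and $\|u\|_{C^{0,\kappa_0}(\bar B_{7/4})}$.
\end{thm}

\begin{proof}
Let $\frac32\le\varrho_1<\varrho_2\le\frac74$, and suppose that $u\in C^{0,\kappa}(\bar B_{\varrho_2})$ with $\kappa\in[\kappa_0,\bar\kappa)$. We show that $u\in C^{0,\gamma}(\bar B_{\varrho_1})$ for $\gamma=\min\{\bar\kappa,\kappa+\nu\}$. Since $\nu$ does not depend on $\kappa$, finitely many such steps prove the theorem.

On $\bar B_{\varrho_2}\times\bar B_{\varrho_2}$ consider $\Phi$ with
$$
\varphi(y,a)=L\,\omega(|a|)^\gamma+\psi(y),\qquad\psi(y)=m_1(|y|^2-\varrho_1^2)_+^N,
$$
where $L\ge1$, and $m_1$ is fixed so that $\psi>2A$ for $|y|\ge\varrho_1+\tilde\varrho$. It is enough to show that $\Phi\le0$ for large $L$. Suppose that $\Phi$ has a positive maximum at $(\xb,\yb)$. Then
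\begin{equation}\label{max}
L\,\omega(h)^\gamma+\psi(\yb)\le\min\{2A,Ch^\kappa\}.
\end{equation}
Thus $h\to0$ as $L\to\infty$, and $\xb,\yb\in B_{\varrho_2-2\tilde\varrho}$ for large $L$. The vectors \eqref{grads} then have length comparable to $Lh^{\gamma-1}$, which is at most $Ch^{\kappa-1}$ by \eqref{max}. So \eqref{contact} holds with $K$ independent of $L$, and we have \eqref{main}.

By \eqref{max}, $|\nabla\psi(\yb+z)|\le Ch^{\kappa(1-1/N)}\le Ch^{\kappa-\nu}$ for $|z|\le h^{\kappa/N}$. We use \eqref{W1} for these $z$, and $|W|\le Ch^\kappa$ for the others, to get
$$
W(z)\ge-Ch^{\kappa-\nu}|z|\qquad(|z|\le\tilde\varrho).
$$
By \eqref{J1} and \eqref{int}, the negative part of the integrand of $I_i$ has integral at most
$$
Ch^{\kappa\sigma-\nu}\int_{h^{1+\tau}}^1r^{\sigma+\kappa(p_i-1-\sigma)-s_ip_i}\frac{dr}{r}\le Ch^{-\nu-2q\tau}\big(h^{\sigma+\kappa(p_i-1)-s_ip_i}+h^{\kappa\sigma}\big).
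$$
By \eqref{par} and \eqref{sub}, the total negative contribution to $I_1+\xi_0I_2$ is at most $Ch^{\theta-\nu}G_h$.

For $z\in B_{h/2}(2\ab)$ and small $h$, \eqref{W2} and \eqref{omega} give
$$
W(z)+W(z+\ab)\ge ch^{\gamma+\nu}-Ch^{\kappa+1-\nu}\ge ch^{\kappa+2\nu}.
$$
Hence $W\ge ch^{\kappa+2\nu}$ on a subset of $\{h<|z|<4h\}$ of measure at least $ch^n$. By \eqref{J2}, this set contributes at least $ch^{2q\nu}G_h$. Comparing with \eqref{main}, we obtain $ch^{2q\nu}\le Ch^{\theta-\nu}$. As $\theta=(2q+2)\nu$, this fails for small $h$, that is, for large $L$.
\end{proof}

\section{Proof of the gradient estimate}\label{S4}

In this section we assume \eqref{sch} and $tq<sp+\alpha+q-p$, and $u$ is a solution with Lipschitz constant at most $L_0\ge1$ on $\bar B_{3/2}$. We have $\sigma>d_1$: this is clear for $p\le2$ and follows from \eqref{sch} for $p>2$. So \eqref{thetas} holds with $\kappa_0=\bar\kappa=1$, and $\theta_1=\min\{\alpha,\beta,\sigma\}-d_1$. If $d_2>d_1$, we also require $4q\tau\le d_2-d_1$. Whenever $d_i\le d_1$, \eqref{par} gives
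\begin{equation}\label{par2}
\min\{\sigma,\sigma-d_i\}\ge4q\tau,\qquad d_i-\sigma+(q+1)\nu\le-\theta .
\end{equation}
Unless stated otherwise, constants in this section depend only on $n,p,q,s,t,\alpha,\beta$.

Fix $x_0\in\bar B_1$. Given $r,\Lambda>0$ and $Q\in\Rn$, define
$$
U(x)=\frac{u(x_0+rx)}{r\Lambda},\qquad P=\frac Q\Lambda,\qquad v(x)=U(x)-P\cdot x,\qquad\Pi_i=(1+|P|)^{p_i-2}.
$$
For $R\ge100$ we call $(r,\Lambda,Q)$ \emph{$R$-admissible} if $Rr\le\frac18$, $r^\nu\le\Lambda\le L_0$, and
\begin{equation}\label{adm}
P=0\ \text{ or }\ |P|\ge2,\qquad\Lip(v;B_R)\le1,\qquad\Lip(v;B_\rho)\le6\rho^\nu\ \text{ for } 1\le\rho\le\tfrac1{2r}.
\end{equation}
In that case $|Q|\le L_0+\Lambda\le2L_0$. From now on $\Phi$ and $W$ are formed with $U$ in place of $u$. Since $W$ is unchanged when $U$ is replaced by $v$,
\begin{equation}\label{Wfar}
|W(z)|\le Ch(1+|z|)^\nu\qquad\text{for }\xb,\yb\in B_3,\ |z|\le\tfrac1{8r}.
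\end{equation}

\begin{lem}[Estimate on spheres]\label{Lsph}
Let $K\ge1$ and $\lambda\ge0$. Let $X,Y$ be functions on $\{|z|=\rho\}$ such that $|X-P\cdot z|\le K\rho$, $|Y-P\cdot z|\le K\rho$ and $Y-X\ge-\lambda\rho$. Then
$$
\int_{\Sn}\big(J_i(Y)-J_i(X)\big)_-(\rho\vartheta)\,d\vartheta\le C\Pi_i\,\rho^{p_i-1}K^q\lambda^\sigma .
$$
\end{lem}

\begin{proof}
We may assume $\rho=1$ and $\lambda\le2K$. For $p_i\ge2$ the claim follows from \eqref{J0}. Let $p_i<2$. Where $|P\cdot\vartheta|\ge2K$, the integrand is at most $C|P\cdot\vartheta|^{p_i-2}\lambda$, which contributes at most $C\Pi_i\lambda$. The remaining set has measure at most $CK/(1+|P|)\le CK\Pi_i$, and there the integrand is at most $C\lambda^{p_i-1}$. Both $\lambda$ and $K\lambda^{p_i-1}$ are at most $CK^q\lambda^\sigma$.
\end{proof}

\begin{lem}[Reduction to one phase]\label{Lone}
Given $K\ge1$ and $\eps\in(0,1]$, there is $r_0>0$, depending also on $K,\eps,L_0$ and the data, with the following property. Let $(r,\Lambda,Q)$ be $R$-admissible with $r\le r_0$. Suppose that $\xb,\yb\in B_3$, $0<h\le1$ and
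\begin{equation}\label{contact2}
D_zU(\xb)\le P_x\cdot z+K\frac{|z|^2}h,\qquad D_zU(\yb)\ge P_y\cdot z-K\frac{|z|^2}h\qquad(|z|\le h/2),
\end{equation}
where $|P_x|$ and $|P_y|$ lie between $K^{-1}(1+|P|)$ and $K(1+|P|)$. Then there are $i\in\{1,2\}$ with $d_i\le d_1$, and $0<\delta\le\eps h^{1+\tau}$, such that
\begin{equation}\label{one}
\cI:=\int_{\delta<|z|<\frac1{8r}}\big(J_i(D_zU(\yb))-J_i(D_zU(\xb))\big)k_i(z)\,dz\le\eps\,\Pi_i\,h^{d_i+\theta}.
\end{equation}
\end{lem}

\begin{proof}
In this proof $C$ may depend on $K$, $L_0$ and the data. For small $r$, Lemma~\ref{Lmain} applies at $x_0+r\xb$ and $x_0+r\yb$, with $\kappa=1$, $\varrho_1=1$, $\varrho_2=\frac32$ and $3K^2L_0$ in place of $K$. With $H=rh$ it gives
$$
I_1+\xi_0I_2\le CH^\theta(H^{d_1}+\xi_0H^{d_2}).
$$
Hence $I_i\le CH^{d_i+\theta}$ for at least one $i$. If $d_2>d_1$, we can take $i=1$, because \eqref{J1} and \eqref{int} give
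$$
|I_2|\le CH^{-2q\tau}(H^{d_2}+H^\sigma)\le CH^{d_1+\theta}.
$$
Scaling shows that $I_i=\Lambda^{p_i-1}r^{d_i}\cI$ with $\delta=r^\tau h^{1+\tau}$. Since $\Pi_i^{-1}\le1+|P|\le3L_0/\Lambda$ and $\Lambda\ge r^\nu$, we obtain
$$
\Pi_i^{-1}\cI\le C\Lambda^{-p_i}r^\theta h^{d_i+\theta}\le Cr^{\theta/2}h^{d_i+\theta}.
$$
It remains to choose $r_0$ small.
\end{proof}

In the next two proofs we use \eqref{W2} for $z$ in the ball
$$
Z=B_{h/8}(\ab/2)\ \text{ if } P=0,\qquad Z=B_{h/8}(10hP/|P|)\ \text{ if } |P|\ge2 .
$$
The balls $Z$ and $Z+\ab$ are disjoint, and their union $Z^*$ lies in $\{h/3<|z|<12h\}$. If $|P|\ge2$, then
\begin{equation}\label{Z}
2|P|h\le8|P|h-12h\le D_zU(\yb)\le C|P|h\qquad\text{on } Z^* .
\end{equation}

\begin{lem}[Nearly affine solutions]\label{Lflat}
There is $\eta>0$ such that the following holds for all $R$-admissible triples with $r$ small enough in terms of $L_0$ and the data. If $\osc_{B_3}(v-e\cdot x)\le\eta$ for a unit vector $e$, then $\Lip(v-e\cdot x;B_1)\le\frac12$.
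\end{lem}

\begin{proof}
On $\bar B_3\times\bar B_3$ consider $\Phi$ with
$$
\varphi(y,a)=(P+e)\cdot a+\tfrac12\omega(|a|)+\psi(y),\qquad\psi(y)=(|y|^2-1)_+^N .
$$
We must exclude a positive maximum. At such a maximum, $\frac12\omega(h)+\psi(\yb)\le\min\{\eta,2h\}$. So for small $\eta$ the distance $h$ is small, $\xb,\yb\in B_2$, and $|\nabla\psi(\yb+z)|\le Ch^{1-\nu}$ for $|z|\le h^{1/N}$. Since $0<\omega'\le1$ and $|P+e|-\frac12\ge\frac16(1+|P|)$, the vectors \eqref{grads} are comparable to $1+|P|$ in length, and \eqref{contact2} holds with a fixed $K$. We thus have \eqref{one} with $\eps=1$.

In the region $\delta<|z|<h^{1+\tau}$, we insert \eqref{contact2} and subtract the odd functions $J_i(P_x\cdot z)$ and $J_i(P_y\cdot z)$. By \eqref{J3}, this region contributes to $\cI$ at least
$$
-C\Pi_i\int_0^{h^{1+\tau}}\frac\rho h\,\rho^{d_i}\frac{d\rho}\rho\ge-C\Pi_ih^{d_i+\theta}.
$$
Next, using \eqref{W1} for $|z|\le h^{1/N}$ and \eqref{Wfar} otherwise, we find $W(z)\ge-Ch^{1-\nu}|z|(1+|z|)^{\nu-1}$. Apply Lemma~\ref{Lsph} with $K=C(1+\rho)^\nu$. By \eqref{int} and \eqref{par2}, the negative contribution of $|z|>h^{1+\tau}$ is at most
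$$
C\Pi_ih^{\sigma-\nu}\int_{h^{1+\tau}}^\infty(1+\rho)^{(q+1)\nu-\sigma}\rho^{d_i}\frac{d\rho}\rho\le C\Pi_ih^{\sigma-3q\tau}(h^{d_i}+1)\le C\Pi_ih^{d_i+\theta}.
$$
Finally, \eqref{W2} and \eqref{omega} give $W(z)+W(z+\ab)\ge ch^{1+\nu}-Ch^{2-\nu}$ on $Z$. So $W\ge ch^{1+\nu}$ on at least half of $Z^*$. This set contributes at least $c\Pi_ih^{d_i+q\nu}$; we use \eqref{J2} if $P=0$, and \eqref{J0} with \eqref{Z} otherwise. Altogether $ch^{q\nu}\le Ch^\theta$, which is false for small $\eta$.
\end{proof}

The next lemma is the main step. The doubling function is now a perturbation of size $\eps$ of the Lipschitz bound itself. The gain in \eqref{W2} is of order $\eps$, so the localization error must be of order $\eps$ too.

\begin{lem}[The alternative]\label{Lalt}
Let $\eta$ be as in Lemma~\ref{Lflat}. There are $\eps\in(0,\frac12)$ and $R\ge100$ such that, for every $R$-admissible triple with $r$ small enough in terms of $L_0$ and the data, at least one of the following holds:
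\begin{itemize}
\item[(a)] $\Lip(v;B_1)\le1-\eps$;
\item[(b)] $\osc_{B_3}(v-e\cdot x)\le\eta$ for some unit vector $e$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eps$ be small, set $R=100\eps^{-1/\theta}$, and suppose that (a) fails. The constants $c,C,K,h_0$ below do not depend on $\eps$.

\medskip
\noindent{\bf Step 1. The contact points.}
Fix a smooth $\psi$ with $0\le\psi\le2$, $\psi=0$ in $B_1$ and $\psi=2$ outside $B_2$. On $\bar B_R\times\bar B_R$ consider $\Phi$ with
$$
\varphi(y,a)=P\cdot a+|a|+\eps|a|\big(\psi(y)-1-|a|^\nu+2|a|\big).
$$
If $\Phi\le0$, then letting $a\to0$ gives $|\nabla v|\le1-\eps$ a.e.\ in $B_1$, which is (a). So $\Phi$ has a positive maximum at some $(\xb,\yb)$. The last bracket is nonnegative when $|y|\ge2$ or $|a|\ge1$. Since $\Lip(v;B_R)\le1$, we conclude that
\begin{equation}\label{pair}
|\yb|<2,\qquad0<h<1,\qquad(1-2\eps)h\le v(\xb)-v(\yb)\le h .
\end{equation}
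The vectors \eqref{grads} are $P_x=P+(1+O(\eps))\ab/h$ and $P_y=P_x-\eps h\nabla\psi(\yb)$. Their lengths are comparable to $1+|P|$, because $P=0$ or $|P|\ge2$. Thus \eqref{contact2} holds with a fixed $K$, and for small $r$ we have \eqref{one}. We drop the index $i$ from $J_i,d_i,\Pi_i$.

\medskip
\noindent{\bf Step 2. The deformation.}
Let $\mathbf n=P_x/|P_x|$ and
$$
F(\lambda)=\frac{\varphi(\yb,\ab+\lambda h\mathbf n)-\varphi(\yb,\ab)}{|\ab+\lambda h\mathbf n|},\qquad|\lambda|\le\tfrac12 .
$$
Then $F(0)=0$, $F'(0)=|P_x|\ge c(1+|P|)$ and $|F''|\le C(1+|P|)$. Hence $F$ has a local inverse on an interval $[-c,c]$, with $|(F^{-1})'|+|(F^{-1})''|\le C/(1+|P|)$. Let $\chi$ be a standard cutoff function, equal to $1$ in $B_{R/4}$ and compactly supported in $B_{R/2}$. Define
$$
\zeta(z)=hF^{-1}\Big(\eps\chi(z)\big(\psi(\yb)-\psi(\yb+z)\big)\Big)\mathbf n,\qquad\Theta(z)=z+\zeta(z),\qquad\mu=\frac{\eps h}{1+|P|}.
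$$
Then
\begin{equation}\label{zeta}
|\zeta(z)|\le C\mu\min\{|z|,1\},\qquad|D\zeta(z)|\le\frac{C\mu}{1+|z|},\qquad|D^2\zeta|\le C\mu .
\end{equation}
For small $\eps$, therefore, $\Theta$ is a diffeomorphism of $B_{R/2}$ onto itself. The gradient of $P_x\cdot\zeta$ at $0$ is $-\eps h\nabla\psi(\yb)=P_y-P_x$, so
\begin{equation}\label{lin}
|P_x\cdot\Theta(z)-P_y\cdot z|\le C\eps h|z|^2 .
\end{equation}
By construction, $\varphi(\yb+z,\ab+\zeta(z))=\varphi(\yb,\ab)$ for $|z|\le R/4$. Put
$$
X(z)=D_{\Theta(z)}U(\xb),\qquad Y(z)=D_zU(\yb).
$$
The inequality $\Phi(\xb+\Theta(z),\yb+z)\le\Phi(\xb,\yb)$ and \eqref{zeta} give
\begin{equation}\label{order}
X\le Y\ \text{ in } B_{R/4},\qquad|Y-X-W|\le C\eps h\min\{|z|,1\}\ \text{ in } B_{R/2}.
\end{equation}
Let $V(z)$ be the median of the three numbers $X(z)$, $P_y\cdot z$, $Y(z)$. It lies between $X$ and $Y$, and
\begin{equation}\label{V}
|V(z)-P_y\cdot z|\le C|z|\min\{|z|/h,1\}\qquad\text{in } B_{R/2}.
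\end{equation}
Indeed, for $|z|\le h/4$ we have $X\le Y$, while \eqref{contact2} and \eqref{lin} give $X\le P_y\cdot z+C|z|^2/h$ and $Y\ge P_y\cdot z-C|z|^2/h$. For larger $|z|$, all three numbers are within $C|z|$ of $P\cdot z$.

\medskip
\noindent{\bf Step 3. An estimate of order $\eps$.} We show that
\begin{equation}\label{key}
\int_{2\eps h<|z|<R/4}\big(J(Y)-J(X)\big)k_i\,dz\le C\eps\,\Pi\,h^{d+\theta}.
\end{equation}
Let $k=k_i\mathbf 1_{\{\delta<|z|<R/2\}}$ and $\tilde k=(k\circ\Theta)\det D\Theta$. After the change of variables $z\mapsto\Theta(z)$ in the term at $\xb$, the part of $\cI$ over $|z|<R/2$ equals
$$
\int\Big(k\,\big(J(Y)-J(V)\big)+\tilde k\,\big(J(V)-J(X)\big)\Big)dz+\int(k-\tilde k)J(V)\,dz .
$$
In $B_{R/4}$ the first integrand is nonnegative, and $\min\{k,\tilde k\}\ge\frac12k_i$ there for $|z|>2\eps h$. So $B_{R/4}$ contributes to the first integral at least half of the left-hand side of \eqref{key}.

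For $R/4<|z|<R/2$ the first integrand is at least $-2k_i(J(Y)-J(X))_-$. By \eqref{Wfar}, \eqref{order}, Lemma~\ref{Lsph} and \eqref{par2}, this annulus and the part of $\cI$ over $|z|>R/2$ contribute together at least
$$
-C\Pi h^\sigma\int_{R/4}^\infty\rho^{d-\sigma+(q+1)\nu}\frac{d\rho}\rho\ge-C\Pi h^\sigma R^{-\theta}\ge-C\eps\,\Pi h^{d+\theta}.
$$

It remains to estimate $\int(k-\tilde k)J(V)$. By \eqref{zeta},
$$
|k-\tilde k|\le Ck_i\Big(\frac{\mu}{1+|z|}+\mathbf 1_{\{||z|-\delta|\le C\mu\delta\}}\Big).
$$
Since $-1<d<1$, we obtain from \eqref{J3}, \eqref{V} and \eqref{int} that
\begin{align*}
\left|\int(k-\tilde k)\big(J(V)-J(P_y\cdot z)\big)dz\right|
&\le C\Pi\mu\left(\int_0^\infty\min\Big\{\frac\rho h,1\Big\}\frac{\rho^d}{1+\rho}\frac{d\rho}\rho+\frac{\delta^{1+d}}h\right)\\
&\le C\eps\,\Pi h^{1-2q\tau}(h^d+1).
\end{align*}
By oddness and a change of variables,
$$
\int(k-\tilde k)J(P_y\cdot z)\,dz=-\int k(z)J\big(P_y\cdot\Theta^{-1}(z)\big)dz .
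$$
In the last integral we subtract $J(P_x\cdot z)$ for $|z|<1$ and $J(P_y\cdot z)$ for $|z|>1$, which does not change its value. By \eqref{lin} and \eqref{zeta}, the arguments differ by at most $C\eps h\min\{|z|^2,1\}$. So \eqref{J3} bounds its absolute value by
$$
C\eps h\,\Pi\int_0^\infty\min\{\rho,\rho^{-1}\}\rho^d\frac{d\rho}\rho\le C\eps h\,\Pi .
$$
By \eqref{par2}, both bounds are at most $C\eps\Pi h^{d+\theta}$. Now \eqref{key} follows from \eqref{one}.

\medskip
\noindent{\bf Step 4. A lower bound for $h$.}
For $z\in Z$, \eqref{W2} reads
$$
W(z)+W(z+\ab)\ge2\eps h\big(\psi(\yb)-\psi(\yb+z)+(2^\nu-1)h^\nu-2h\big)\ge\eps h(ch^\nu-Ch).
$$
By \eqref{order}, it follows that $\int_{Z^*}(Y-X)\,dz\ge\eps h^{n+1}(ch^\nu-Ch)$. On $Z^*$ the sum $|X|+|Y|$ is comparable to $(1+|P|)h$. For $|P|\ge2$ the lower bound is \eqref{Z}. For $P=0$ we have $|z-\ab|\le\frac58h$, and so $Y\ge(\frac38-2\eps)h$ by \eqref{pair}. The integrand in \eqref{key} is nonnegative, so \eqref{J0} yields
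$$
\eps\,\Pi h^d(ch^\nu-Ch)\le C\eps\,\Pi h^{d+\theta}.
$$
Since $\nu<\theta<1$, we get $h\ge h_0>0$, with $h_0$ independent of $\eps$.

\medskip
\noindent{\bf Step 5. Conclusion.}
Suppose that the lemma is false. Then along a sequence $\eps\to0$ there are solutions and admissible triples, with $r$ as small as Step~1 requires, for which both (a) and (b) fail. We pass to a subsequence along which $i$ is fixed, $\xb$ and $\yb$ converge, and $v-v(0)$ converges locally uniformly to a $1$-Lipschitz function $v_\infty$. We keep the notation $\xb,\yb,\ab$ for the limits. By Step~4 and \eqref{pair}, $v_\infty(\xb)-v_\infty(\yb)=|\ab|>0$.

By \eqref{order}, $X-P\cdot z\to X_\infty:=D_zv_\infty(\xb)$ and $Y-P\cdot z\to Y_\infty:=D_zv_\infty(\yb)$. Along a further subsequence, either $P\to P_\infty$, or $|P|\to\infty$ and $P/|P|\to e_\infty$. Accordingly, $\Pi^{-1}(J(Y)-J(X))$ converges a.e.\ to
$$
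\frac{J(P_\infty\cdot z+Y_\infty)-J(P_\infty\cdot z+X_\infty)}{(1+|P_\infty|)^{p_i-2}}\qquad\text{or}\qquad(p_i-1)|e_\infty\cdot z|^{p_i-2}(Y_\infty-X_\infty).
$$
By \eqref{key} and Fatou's lemma, $X_\infty=Y_\infty$. That is, $v_\infty(x+\ab)-v_\infty(x)=|\ab|$ for all $x$. Let $e=\ab/|\ab|$. Since $v_\infty$ is $1$-Lipschitz, this forces $\partial_ev_\infty=1$, and hence $\nabla v_\infty=e$, almost everywhere. So (b) holds eventually, a contradiction.
\end{proof}

\begin{thm}\label{Tgrad}
Under the assumptions of this section, $u\in C^{1,\gamma}(\bar B_1)$ for some $\gamma=\gamma(n,p,q,s,t,\alpha,\beta)>0$. The norm is bounded in terms of $L_0$ and the data.
\end{thm}

\begin{proof}
Take $\eps$ and $R$ from Lemma~\ref{Lalt}. Choose $r_0\le\frac1{8R}$ so that Lemmas~\ref{Lflat} and~\ref{Lalt} apply for $r\le r_0$. Fix $\lambda\in(0,1/R]$ with $\lambda^\nu\le\frac12$, and put $r_k=\lambda^kr_0$. We construct $R$-admissible triples $(r_k,\Lambda_k,Q_k)$ such that
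\begin{equation}\label{iter}
\tfrac12\Lambda_k\le\Lambda_{k+1}\le(1-\eps)\Lambda_k,\qquad|Q_{k+1}-Q_k|\le\Lambda_k .
\end{equation}
Start with $\Lambda_0=L_0$ and $Q_0=0$. If (a) of Lemma~\ref{Lalt} holds at step $k-1$, set $Q_k=Q_{k-1}$ and $\Lambda_k=(1-\eps)\Lambda_{k-1}$. Otherwise (b) holds and Lemma~\ref{Lflat} applies; we then set $Q_k=Q_{k-1}+\Lambda_{k-1}e$ and $\Lambda_k=\frac12\Lambda_{k-1}$. In both cases $Q_k=0$ or $|Q_k|\ge2\Lambda_k$, and
\begin{equation}\label{decay}
\Lip\big(u-Q_k\cdot x;B_{Rr_k}(x_0)\big)\le\Lambda_k .
\end{equation}
Also $\Lambda_k\ge2^{-k}\ge r_k^\nu$.

To check the last condition in \eqref{adm}, let $R<\rho\le\frac1{2r_k}$. Let $j\in[0,k)$ be the largest index with $Rr_j\ge\rho r_k$, or $j=0$ if there is none. Then $Rr_{j+1}<\rho r_k$, so $2^{k-j-1}\le\rho^\nu$. By \eqref{iter} and \eqref{decay}, or by the Lipschitz bound on $\bar B_{3/2}$ when $j=0$,
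$$
\Lip\big(u-Q_k\cdot x;B_{\rho r_k}(x_0)\big)\le\Lambda_j+\sum_{l=j}^{k-1}\Lambda_l\le3\cdot2^{k-j}\Lambda_k\le6\rho^\nu\Lambda_k .
$$
This completes the construction. By \eqref{decay}, the essential oscillation of $\nabla u$ on $B_{r_k}(x_0)$ is at most $2L_0(1-\eps)^k$, for all $k$ and all $x_0\in\bar B_1$. The theorem follows, with $\gamma$ defined by $\lambda^\gamma=1-\eps$.
\end{proof}

\section{Proof of sharpness}\label{S5}

The first counterexample is homogeneous. Let $n\ge2$, $0<\kappa<\min\{1,\frac{sp}{p-1}\}$ and
\begin{equation}\label{saddle}
u(x)=|x|^{\kappa-2}(x_1^2-x_2^2-\dots-x_n^2),\qquad b=sp-\kappa(p-1).
\end{equation}

\begin{lem}\label{Lg}
The function $g=(-\Delta_p)^su$ is well defined and locally Lipschitz in $\Rn\setminus\{0\}$, and homogeneous of degree $-b$.
\end{lem}

\begin{proof}
Away from the origin $u$ is smooth and $\nabla u\ne0$. Indeed $x\cdot\nabla u=\kappa u$, and on $\{u=0\}$ the gradient is a positive multiple of that of the quadratic form. By \eqref{J3}, the principal value converges locally uniformly. Homogeneity is clear.

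Fix $|x_0|=1$. Let $\Psi$ be a smooth diffeomorphism from a ball onto a neighbourhood of $x_0$ with $u(\Psi(w))=w_1$. Let $\chi$ be a cutoff function with small support, equal to $1$ near $x_0$. Put $x=\Psi(w)$ and $y=\Psi(w+\rho\vartheta)$. For $x$ near $x_0$, the part of $g(x)$ with the weight $\chi(y)$ is
$$
-{\rm PV}\int_0^{\rho_0}\int_{\Sn}J_1(\vartheta_1)\rho^{d_1-1}F(w,\rho,\vartheta)\,d\vartheta\,d\rho,\qquad
F=\chi(y)\,|\det D\Psi(w+\rho\vartheta)|\Big(\frac\rho{|x-y|}\Big)^{n+sp}.
$$
Here $F$ is smooth up to $\rho=0$, and $F(w,0,\cdot)$ is even. The excised set $|x-y|<\eps$ has the form $\rho<\eps/|D\Psi(w)\vartheta|+O(\eps^2)$, whose leading term is even in $\vartheta$. Since $d_1>-1$, we may thus replace $F$ by $F-F(w,0,\vartheta)$, which is $\rho$ times a smooth function. So this part is smooth.

The part with the weight $1-\chi$ is Lipschitz near $x_0$, because
$$
\sup_{|l|\le2}\int_{\Rn}|l-u(y)|^{p-2}(1+|y|)^{-n-sp}\,dy<\infty .
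$$
This is clear for $p\ge2$. For $p<2$, scaling and $\nabla u\ne0$ give $\int_{\rho<|y|<2\rho}|l-u|^{p-2}\le C\rho^{n-\kappa(2-p)}$ for all $l$, and we sum over dyadic $\rho$.
\end{proof}

\begin{thm}\label{Tex}
Let $u$ be as in \eqref{saddle}, and suppose that $\alpha':=tq-sp-\kappa(q-p)\ge\alpha$. In case {\rm(D)} suppose also that $sp\le n$. Then $\sL u=0$ in $B_2$ for some $\xi$ satisfying \eqref{data}.
\end{thm}

\begin{proof}
We have $\kappa(p-1)<sp$ and $\kappa(q-1)=tq-b-\alpha'<tq$, so $A<\infty$. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors. Choose $R>2$ such that $u\ge2$ on $B_2(\pm R\mathbf e_1)$ and $u\le-2$ on $B_2(\pm R\mathbf e_2)$. Let $\psi_j\ge0$ be smooth and even, with integral $1$ and support in $B_1(\pm R\mathbf e_j)$. Put $g_1=g_+$ and $g_2=g_-$, and recall that $|u|\le1$ on $\Sn$.

In case (N), define
$$
m_j(x)=|x|^{\alpha'}\int J_2(u(x)-u(x+z))\,\psi_j(z/|x|)\,k_2(z)\,dz,\qquad
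\xi(x,z)=|x|^{\alpha'}\sum_{j=1}^2\frac{g_j(x)}{|m_j(x)|}\,\psi_j(z/|x|),
$$
with $\xi(0,z)=0$. The functions $m_j$ are smooth and homogeneous of degree $-b$, and $m_1<0<m_2$. So the second phase equals $-g_1+g_2=-g$, and $\sL u=0$ pointwise away from the origin. The coefficient $\xi$ is even in $z$, homogeneous of degree $\alpha'$ in $(x,z)$, and locally Lipschitz away from $(0,0)$. Multiplied by a cutoff in $x$ equal to $1$ on $B_2$, it satisfies \eqref{data}. The viscosity inequalities at $x\ne0$ follow from the monotonicity of $J_i$. At the origin no $C^2$ function touches $u$ from either side.

In case (D) we have $b<n$. The function $\chi_j(x)=\int_0^\infty\rho^{-b-1}\psi_j(x/\rho)\,d\rho$ is smooth away from $0$ and homogeneous of degree $-b$, and
$$
\int_{\Sn}\chi_j=\int_{\Rn}|w|^{b-n}\psi_j(w)\,dw<1 .
$$
Hence there is $c_j\ge0$ such that $F_j:=g_j+c_j\chi_j$ satisfies $\int_{\Sn}F_j=c_j$. Define
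$$
\sfa(x,y)=\frac{|x-y|^{n+tq}}{|u(x)-u(y)|^{q-1}}\sum_{j=1}^2\left(\frac{F_j(x)}{|x|^n}\psi_j\Big(\frac y{|x|}\Big)+\frac{F_j(y)}{|y|^n}\psi_j\Big(\frac x{|y|}\Big)\right),
$$
with $\sfa=0$ if $x=0$, if $y=0$, or if the sum vanishes. This coefficient is symmetric, homogeneous of degree $\alpha'$, and locally Lipschitz away from $(0,0)$. We multiply it by a symmetric cutoff equal to $1$ on $B_{2R+2}\times B_{2R+2}$. This does not affect the equation in $B_2$, and it gives \eqref{data}. For $x\in B_2\setminus\{0\}$ the integrand of the second phase has $L^1$ norm $O(|x|^{-b})$, and its integral is
$$
-F_1+F_2+c_1\chi_1-c_2\chi_2=-g .
$$
Before the cutoff, the energy density of $u$ is homogeneous of degree $\kappa p-sp-n>-2n$ and locally integrable away from $(0,0)$. So the energy is locally finite. The weak formulation holds for $w\in C_c^\infty(B_2\setminus\{0\})$. Since $sp\le n$, a point has zero $W^{s,p}$-capacity. Thus every admissible $w$ is a limit of such functions, both in $W^{s,p}$ and boundedly almost everywhere. As $|x|^{-b}$ is locally integrable, the weak formulation extends to $w$.
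\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{T1}]
In case (i) let $\bar\kappa=1$, and in case (ii) let $\bar\kappa=\gamma$. Then $\theta_1>0$ in \eqref{thetas}. By Lemma~\ref{Lhol} and \eqref{gap}, or by the alternative hypothesis in the last sentence of the theorem, $u\in C^{0,\kappa_0}(\bar B_{7/4})$ for some $\kappa_0>0$ with $\theta_0>0$. If $\kappa_0<\bar\kappa$, Theorem~\ref{Tlip} gives $u\in C^{0,\bar\kappa}(\bar B_{3/2})$; otherwise this is trivial. This proves (ii). Part (i) then follows from Theorem~\ref{Tgrad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If \eqref{gap} fails, then $tq-sp-\kappa(q-p)\ge\alpha$ for all small $\kappa>0$. So (i) follows from Theorem~\ref{Tex}.

For (ii), we have $d_1\ge\alpha\wedge\beta>0$. Choose $u\in C_c^1(B_3)$ with $u\ge1$ on $B_2$, equal to $2+x_1(\log|x|)^{-2}$ near the origin and smooth elsewhere. It is not $C^{1,\gamma}$ near the origin for any $\gamma>0$, but $\nabla u$ has a bounded modulus of continuity $\varpi$ with $\int_0^1\varpi(r)\frac{dr}r<\infty$. Since $d_1>0$, the integral defining $g=(-\Delta_p)^su$ converges absolutely. For $h=|x-y|\le1$ we have $|D_zu(x)-D_zu(y)|\le h\varpi(|z|)$, and so \eqref{J1} gives
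$$
|g(x)-g(y)|\le Ch^{d_1}+Ch^\sigma\Big(1+\int_h^1\varpi(r)^\sigma r^{d_1-\sigma}\frac{dr}r\Big)\le Ch^{\min\{1,d_1\}}.
$$
In the last step we used that $d_1\ge\sigma$ is possible only if $\sigma=1$.

If $\beta\le d_1$, take $\xi=0$ and $f=g$. If $\alpha\le d_1$, let $f$ be the constant $\sup_{B_2}|g|$, and extend $F=(f-g)u^{1-q}$ from $B_2$ to a nonnegative $C^{0,\alpha}$ function supported in $B_3$. Let $\psi\ge0$ be smooth, even and supported in $\{6<|z|<7\}$, with $\int\psi k_2=1$. Take $\xi(x,z)=F(x)\psi(z)$ in case (N), and $\xi(x,z)=(F(x)+F(x+z))\psi(z)$ in case (D). Then $\sL u=g+Fu^{q-1}=f$ in $B_2$. In all these cases the equation holds pointwise with absolutely and uniformly convergent integrals, so $u$ is a solution in the sense of Definition~\ref{Dsol}.
\end{proof}

\end{document}
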